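# Freezing the derivative: a one-page proof of the dissipativity theorem for evolutionary games on infinite strategy sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson, Li, Sojoudi and Arcak proved that the Nash equilibria of a population game on a compact metric strategy space are weakly stable, and globally weakly attracting, under $\delta$-dissipative dynamics. The technical core of their proof is the weak continuity of the orbital derivative of a Lyapunov function. We give a short, self-contained proof that removes this step. We freeze the derivative at one limit point of the trajectory and apply the scalar mean value theorem. The proof gives the full theorem. It also shows that all the original continuity assumptions on derivatives can be deleted.

## 1. Previous results and what is new

For finitely many strategies, Hofbauer and Sandholm [4] proved global convergence to Nash equilibria in monotone ("stable") games for several classes of dynamics. Fox and Shamma [3] recast these results in terms of $\delta$-passivity, and Arcak and Martins [2] extended them to $\delta$-dissipativity. For infinite strategy sets, Hofbauer, Oechssler and Riedel [5] treated the Brown–von Neumann–Nash dynamics, and Cheung [6] treated pairwise comparison dynamics.

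The general theorem for compact metric strategy spaces is due to Anderson, Li, Sojoudi and Arcak [1, Theorem 1]. To my knowledge, theirs is the only earlier proof. Write $f$ for the closed-loop vector field and $V$ for the Lyapunov function. They prove that the orbital derivative
$$\dot V(\mu)=DV(\mu)f(\mu)$$
is weakly continuous, so that $V$ decreases at a uniform rate outside each neighbourhood of the equilibria. This requires simultaneous control of a varying functional $DV(\mu)$ and a varying measure $f(\mu)$, in different topologies. It uses five continuity assumptions on derivatives.

This note makes two contributions.

1. **A simpler proof of the whole theorem** (Section 3). It never compares derivatives at different points, and it needs no uniform rate of decrease. It uses no lemma from [1], no Lyapunov theorem and no invariance principle.
2. **Fewer hypotheses.** The same proof dispenses with all five assumptions on derivatives, with the boundedness assumption on the dynamics, and with uniqueness of solutions.

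Section 4 compares the two proofs. It also shows that the new statement is strictly more general.

## 2. The theorem

Let $S$ be a compact metric space, and give $C(S)$ the supremum norm. Let $\mathcal M=C(S)^*$ be the space of finite signed Borel measures on $S$, with the total variation norm. Write $\langle\rho,\nu\rangle=\int_S\rho\,d\nu$. Let $\mathcal P\subset\mathcal M$ be the set of probability measures, and let $\mathcal T=\{\nu\in\mathcal M:\nu(S)=0\}$.

As in [1], the *weak topology* on $\mathcal M$ is the weak-$*$ topology. A map is *weakly continuous* if it is continuous when measures carry the weak topology and $C(S)$ carries its norm topology. *Differentiable* always means Fréchet differentiable with respect to the norms.

A *game* is a map $F:\mathcal P\to C(S)$. Its set of Nash equilibria is
$$\mathrm{NE}(F)=\{\mu\in\mathcal P:\ \langle F(\mu),\nu\rangle\le\langle F(\mu),\mu\rangle\text{ for all }\nu\in\mathcal P\}.$$
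Given a *dynamics map* $v:\mathcal P\times C(S)\to\mathcal T$, put
$$f(\mu)=v(\mu,F(\mu)).$$
A *solution* is a differentiable curve $\mu:[0,\infty)\to\mathcal P$ with $\dot\mu(t)=f(\mu(t))$.

In the following hypotheses, $U\subseteq\mathcal M$ is a norm-open set containing $\mathcal P$. In [1], the maps $F$ and $\Sigma$ may extend to different such sets; take $U$ to be their intersection.

**(H1) Regularity of the game.** $F$ extends to a weakly continuous differentiable map $U\to C(S)$, also denoted $F$.

**(H2) Nash stationarity.** $v(\mu,\rho)=0$ if and only if $\langle\rho,\nu\rangle\le\langle\rho,\mu\rangle$ for all $\nu\in\mathcal P$.

**(H3) $\delta$-dissipativity.** There are functions $w:\mathcal M\times C(S)\to\mathbb R$ and $\sigma:\mathcal P\times C(S)\to[0,\infty)$, and a weakly continuous differentiable function $\Sigma:U\times C(S)\to\mathbb R$, such that for all $\mu\in\mathcal P$ and $\rho,\eta\in C(S)$:

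- $\Sigma(\mu,\rho)\ge0$, with equality if and only if $v(\mu,\rho)=0$;
- $\partial_1\Sigma(\mu,\rho)\,v(\mu,\rho)+\partial_2\Sigma(\mu,\rho)\,\eta\le-\sigma(\mu,\rho)+w(v(\mu,\rho),\eta)$.

**(H4) Nonpositive supply.** $w(\nu,DF(\mu)\nu)\le0$ for all $\mu\in\mathcal P$ and $\nu\in\mathcal T$.

**(H5) Continuity and strictness.** $v$ is weakly continuous, and $\sigma(\mu,\rho)=0$ implies $v(\mu,\rho)=0$.

As in [1], no regularity is assumed of $\sigma$ or $w$.

> **Theorem.** Assume (H1)–(H4). Then $\mathrm{NE}(F)$ is weakly compact, and the following hold for every relatively weakly open set $Q\subseteq\mathcal P$ containing $\mathrm{NE}(F)$.
>
> **(a) Weak Lyapunov stability.** There is a relatively weakly open set $R\subseteq\mathcal P$ containing $\mathrm{NE}(F)$ such that every solution starting in $R$ stays in $Q$.
>
> **(b) Global weak attraction.** If (H5) also holds, then every solution lies in $Q$ for all sufficiently large times.

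**This contains Theorem 1 of [1].** The conclusions are the same. The stability part of that theorem assumes (H1)–(H4), together with existence and uniqueness of solutions. Its attraction part adds Assumptions 2 and 3 of [1] and strict $\delta$-dissipativity. These amount to (H5) and the following extra conditions, none of which we use:

- the three maps $DF$, $\partial_1\Sigma$ and $\partial_2\Sigma$ are weakly continuous in the base point, with the operator norm on their values;
- each operator $DF(\mu)$ and each functional $\partial_1\Sigma(\mu,\rho)$ is weakly continuous;
- $v$ is norm-bounded on compact sets, and $\sigma$ vanishes wherever $v$ does.

## 3. Proof

Besides the chain rule and the mean value theorem and inequality, we use three textbook facts.

1. $\mathcal P$ is compact and metrizable in the weak topology [11, Ch. II, Theorem 6.4].
2. Closed norm balls of $\mathcal M$ are weakly closed, because $\|\nu\|=\sup_{\|\rho\|_\infty\le1}\langle\rho,\nu\rangle$.
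3. Weakly compact subsets of $\mathcal M$ are norm-bounded, by the uniform boundedness principle.

### Step 1. The Lyapunov function

Define $V(\mu)=\Sigma(\mu,F(\mu))$ on $U$. This function is weakly continuous and differentiable. By (H2) and (H3), for $\mu\in\mathcal P$ we have $V(\mu)\ge0$ and
$$V(\mu)=0\iff f(\mu)=0\iff\mu\in\mathrm{NE}(F).\tag{1}$$
In particular, $\mathrm{NE}(F)$ is weakly compact. The chain rule, (H3) with $\eta=DF(\mu)f(\mu)$, and (H4) give
$$DV(\mu)f(\mu)\le-\sigma(\mu,F(\mu))\le0\qquad(\mu\in\mathcal P).\tag{2}$$
Hence $V$ is nonincreasing along every solution.

### Step 2. Stability

By (1), $V$ is positive on the weakly compact set $\mathcal P\setminus Q$. So $V\ge\varepsilon$ on this set for some $\varepsilon>0$. The set
$$R=\{\mu\in\mathcal P:V(\mu)<\varepsilon\}$$
is relatively weakly open and satisfies $\mathrm{NE}(F)\subseteq R\subseteq Q$. By Step 1, no solution leaves it. This proves (a).

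### Step 3. Attraction

Assume (H5) and fix a solution $\mu(\cdot)$. The map $f$ is weakly continuous, so by Facts 1 and 3 there is $K\ge1$ with $\|f\|\le K$ on $\mathcal P$. Thus $\mu(\cdot)$ is $K$-Lipschitz in norm.

Let $c=\lim_{t\to\infty}V(\mu(t))$. It suffices to prove $c=0$, since the solution then eventually lies in $R$. Choose $t_n\to\infty$ such that $\mu(t_n)$ converges weakly to some $x\in\mathcal P$. Then $V(x)=c$. Freeze the derivative at $x$:
$$\ell=DV(x).$$

The functional $\ell$ is weakly continuous on the ball $B=\{\nu:\|\nu\|\le K\}$, which contains $\mathcal P$ and $f(\mathcal P)$. Indeed, for small $h>0$ the functions
$$\nu\longmapsto\frac{V(x+h\nu)-V(x)}{h}$$
are defined and weakly continuous on $B$. By the definition of the Fréchet derivative, they converge to $\ell$ uniformly on $B$ as $h\downarrow0$.

Now fix $h>0$. The mean value theorem for the real function $t\mapsto\ell(\mu(t))$ gives $s_n\in(t_n,t_n+h)$ with
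$$\ell(\mu(t_n+h))-\ell(\mu(t_n))=h\,\ell\big(f(\mu(s_n))\big).$$
Along a subsequence, which may depend on $h$, we have weak limits $\mu(t_n+h)\to y_h$ and $\mu(s_n)\to z_h$ in $\mathcal P$. Weak continuity of $V$, $\ell$ and $f$ gives
$$V(y_h)=c,\qquad \ell(y_h-x)=h\,\ell(f(z_h)).$$
The Lipschitz bound and Fact 2 give
$$\|y_h-x\|\le Kh,\qquad\|z_h-x\|\le Kh.$$
Since $V$ is differentiable at $x$, it follows that, as $h\downarrow0$,
$$0=V(y_h)-V(x)=\ell(y_h-x)+o(h)=h\,\ell(f(z_h))+o(h).$$

Divide by $h$ and let $h\downarrow0$. Since $z_h\to x$ and $\ell\circ f$ is weakly continuous, we obtain $DV(x)f(x)=0$. By (2), $\sigma(x,F(x))=0$. By (H5), $f(x)=0$. By (1), $c=V(x)=0$. This proves (b). $\qquad\blacksquare$

## 4. Comparison with the original proof

Nothing in this section is needed for the theorem.

### What has been removed

| Ingredient in [1] | Here |
|---|---|
| Compactness of $\mathrm{NE}(F)$ through continuity of the payoff pairing (Propositions 2 and 3) | $\mathrm{NE}(F)$ is the zero set of $V$ |
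| Stability lemma, which minimizes $V$ over the boundary of a neighbourhood (Appendix B.4) | One sublevel set |
| Continuity lemma for $\dot V$, including weak-to-norm continuity of $\mu\mapsto DV(\mu)$ (Appendix A) | Not needed: $\ell$ is fixed |
| Attraction lemma, which uses a uniform rate of decrease and uniqueness of solutions (Appendix B.4) | A first-order expansion at $x$ |

The difficulty in the theorem is that compactness holds in the weak topology, while differentiability refers to the norm. The points $\mu(t_n)$ may stay far from $x$ in norm, so the expansion of $V$ at $x$ cannot be applied to them. However, a norm bound on a *difference* survives weak limits. The limit $y_h$ is therefore close to $x$ in norm, and the expansion does apply to it.

### Credit for the ideas

The function $V$ and the computation (2) are those of [1, 2], following [3]. Step 2 is Lyapunov's classical sublevel-set argument.

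The observation that $V$ is constant on the limit set underlies LaSalle's invariance principle [7]; see Ball [8] for versions using weak topologies. Step 3 avoids proving that the limit set is invariant, and it constructs no solution through $x$. It extracts only a first-order tangency, in the spirit of Nagumo's condition [9].

The uniform-limit argument for $\ell$ is the one behind Krasnosel'skii's theorem that the derivative of a completely continuous map is completely continuous [10].

### Two examples

The first example shows that the theorem is strictly more general than [1, Theorem 1]. The second shows that continuity of $\dot V$ and the uniform rate of decrease can both fail under (H1)–(H5). Thus neither is implicit in our proof.

Define
$$g(\tfrac14)=\tfrac12,\qquad g(\tfrac14+u)=\sin^2(1/u)+\min\{1,|u|\}\quad(u\ne0),\qquad \psi(r)=\int_0^r g.$$
Then $0<g\le2$, and $g(r_n)\to0$ along $r_n=\frac14+\frac1{n\pi}$. Moreover, $\psi'=g$ everywhere. Away from $\frac14$ this holds because $g$ is continuous. At $\frac14$ it follows from $\sin^2(1/u)=\frac12-\frac12\cos(2/u)$ and
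$$\int_0^a\cos(2/u)\,du=-\tfrac12a^2\sin(2/a)+\int_0^a u\sin(2/u)\,du=O(a^2).$$

Take $S=\{0,1\}$ and identify $\rho$ with $(\rho(0),\rho(1))$. Write $p=\mu(\{1\})$, $d=\rho(0)-\rho(1)$ and $d_\pm=\max\{\pm d,0\}$. Consider the Smith dynamics with its usual storage function:
$$v=\big((1-p)d_--p\,d_+\big)(\delta_1-\delta_0),$$
$$\Sigma_0=\tfrac12\big(p\,d_+^2+(1-p)d_-^2\big),\qquad \sigma_0=\tfrac12\big(p\,d_+^3+(1-p)d_-^3\big).$$
For $\mu\in\mathcal P$, each of $v$, $\Sigma_0$ and $\sigma_0$ vanishes exactly when $p\,d_+=(1-p)d_-=0$, that is, when $\mu$ is a best response to $\rho$. Differentiation gives
$$\partial_1\Sigma_0\,v=-\sigma_0,\qquad\partial_2\Sigma_0\,\eta=\langle\eta,v\rangle.$$
So (H2), (H3) and (H5) hold with $w(\nu,\eta)=\langle\eta,\nu\rangle$.

**Example 1.** Let $F(\mu)=(\psi(p),0)$. For $\nu\in\mathcal T$,
$$\langle DF(\mu)\nu,\nu\rangle=-g(p)\,\nu(\{1\})^2\le0,$$
so (H1)–(H5) hold. For every differentiable extension of $F$ and $0<p<1$, we have $DF(\mu)(\delta_1-\delta_0)=(g(p),0)$. This is discontinuous at $p=\frac14$. Hence Assumption 2 of [1] fails, while our theorem gives global attraction.

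**Example 2.** Let $F\equiv(1,0)$, so that $\mathrm{NE}(F)=\{\delta_0\}$. Take
$$\Sigma=\psi(\Sigma_0),\qquad\sigma=g(\Sigma_0)\,\sigma_0,\qquad w(\nu,\eta)=2|\langle\eta,\nu\rangle|.$$
Hypotheses (H1)–(H5) hold by the chain rule, the bounds $0<g\le2$, and $DF=0$. Here
$$\dot V=-\tfrac p2\,g\!\left(\tfrac p2\right).$$
This equals $-\frac18$ at $p=\frac12$, but it tends to $0$ along $p=2r_n\to\frac12$. Thus $\dot V$ is discontinuous. Its supremum over the compact set $\{p\ge\frac12\}$ is $0$, although that set contains no equilibrium.
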